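\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\e}{\varepsilon}

\title[The convergence time of the Sasaki-Ricci flow]{The convergence time of the Sasaki-Ricci flow on Sasakian 3-spheres and toric Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E30, 53C25}
\keywords{Sasaki-Ricci flow, Sasaki-Ricci soliton, convergence time}

\begin{document}

\begin{abstract}
For every initial metric on a Sasakian 3-sphere we determine, up to a bounded error, the time which the Sasaki-Ricci flow needs to come close to the soliton. It is $2\log W$, where the width $W$ is read off from the initial volume measure. From then on the convergence is exponential, with constants independent of the initial metric. The same holds for invariant metrics on toric Sasakian manifolds of any dimension. Without invariance the resulting logarithmic bound fails from dimension five on.
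\end{abstract}

\maketitle

\section{Introduction}

The Sasaki-Ricci flow of Smoczyk, Wang and Zhang \cite{SWZ} deforms a Sasakian structure by running the K\"ahler-Ricci flow transversally to the Reeb field. When the basic first Chern class is positive, its expected limits are the Sasaki-Ricci solitons, which Futaki, Ono and Wang \cite{FOW} constructed in the toric case. We normalize the flow of the transverse metric as
\begin{equation}\label{flow}
\partial_tg=g-2\operatorname{Ric}.
\end{equation}
In dimension three this is $\partial_tg=(r-R)g$ with average scalar curvature $r=1$, which can be arranged by a $\mathcal D$-homothety.

Let $\eta_0$ be the standard contact form of $S^3\subset\C^2$. By Belgun \cite{Belgun}, each Sasakian structure on $S^3$ is homologous to a weighted one,
$$\eta_a=(a_1|z_1|^2+a_2|z_2|^2)^{-1}\eta_0,\qquad 0<a_1\le a_2.$$
For rational $a_1/a_2$ the flow descends to a 2-sphere or a bad orbifold, where its convergence is due to Hamilton \cite{H}, Chow \cite{Chow}, Wu \cite{Wu} and Chow-Wu \cite{CW}. Wang and Zhang \cite{WZ} proved exponential convergence to a soliton $g_*$ for all weights, provided that $R>0$ initially; see also He \cite{He}. The curvature assumption was removed by Chang, Chang, Han, Lin and Wu \cite{CCHLW}. In these results the constants depend on the initial metric, and the time at which the flow arrives near the soliton is left undetermined. Our aim is to find this time.

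Let $G$ be the group of transverse automorphisms described in Section 2, and put
$$d_k(g)=\inf_{\sigma\in G}\|\sigma^*g-g_*\|_{C^k(g_*)},\qquad
T_{k,\e}(g_0)=\inf\{t\ge0: d_k(g(t))\le\e\}.$$
In logarithmic coordinates, the torus average of the K\"ahler potential of $g$ is a convex function $\bar\phi(x)$. We define the {\it width} $W(g)$ by
$$w(g)=1+\operatorname{diam}\{\bar\phi\le\min\bar\phi+1\},\qquad W(g)=\sup_{\sigma\in G}w(\sigma^*g).$$
On $S^3$ the coordinate $x$ is a multiple of $a_2\log|z_1|-a_1\log|z_2|$, and $\bar\phi'(c)$ is a fixed multiple of
$$\frac{\operatorname{Vol}\{x\le c\}}{\operatorname{Vol}(S^3)}-\frac{a_1}{a_1+a_2}.$$
So $W$ is large when a conformally long neck of small volume divides the volume almost exactly in the ratio $a_1:a_2$. Our main theorem says that nothing else can delay the flow.

\begin{theorem}\label{main}
Fix the weights $a$. There are constants $C$, $C_k$, $C_{k,\e}$ and $\gamma>1$ such that, for every Sasakian structure on $S^3$ homologous to $\eta_a$, with transverse metric $g_0$ and $W_0=W(g_0)$, the flow \eqref{flow} satisfies
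\begin{itemize}
\item[(i)] $C^{-1}(1+W_0e^{-t/2})\le W(g(t))\le C(1+W_0e^{-t/2})$ for all $t\ge0$;
\item[(ii)] $d_k(g(t))\le C_k(W_0^2e^{-t})^\gamma$ for all $k\ge0$ and $t\ge2\log W_0+C$;
\item[(iii)] $|T_{k,\e}(g_0)-2\log W_0|\le C_{k,\e}$ for all $k\ge0$ and $\e>0$.
\end{itemize}
\end{theorem}

The same law holds in all dimensions in the toric setting.

\begin{theorem}\label{toric}
Let $M$ be a compact toric Sasakian manifold whose transverse K\"ahler class is a positive multiple of $c_1^B$, normalized so that \eqref{flow} preserves it. Then {\rm(i)--(iii)} hold, with some $\gamma>0$, for all torus-invariant initial metrics in this class.
\end{theorem}

If the Reeb flow is dense in the torus, as on a weighted $S^{2n+1}$ with rationally independent weights, every metric in the class is invariant. Let $\mu_g$ be the volume measure scaled to mass one, $\mu_*=\mu_{g_*}$, and $\Ent(g)=\int\log(d\mu_g/d\mu_*)\,d\mu_g$.

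\begin{corollary}\label{cor}
In both theorems, $T_{k,\e}(g_0)\le2\log(1+\Ent(g_0))+C_{k,\e}$. In particular, $T_{k,\e}(g_0)\le2\log\Lambda+C_{k,\e}$ if $g_0\le e^\Lambda g_*$ and $\Lambda\ge1$.
\end{corollary}

One family of examples shows that this is sharp, and that the invariance cannot be dropped in higher dimensions.

\begin{theorem}\label{example}
On the standard $S^{2n+1}$, with $G=PGL(n+1,\C)$, there are metrics $g_\Lambda\le Ce^\Lambda g_*$, $\Lambda\ge1$, in the class of $g_*$, such that for $\e\le1/4$
$$T_{k,\e}(g_\Lambda)=2\log\Lambda+O(1)\ \text{ if }n=1,\qquad T_{k,\e}(g_\Lambda)\ge c\Lambda-C\ \text{ if }n\ge2.$$
\end{theorem}

For the Ricci flow on $S^2$, the closest quantitative result is that of Andrews and Bryan \cite{AB}. They bound the curvature by that of a Rosenau solution whose isoperimetric profile lies below the initial one. This estimate is one-sided, and it degenerates whenever the initial curvature is large. Sharp smoothing times were found by Topping and Yin \cite{TY} and by Guedj and Zeriahi \cite{GZ}, and threshold times for fast diffusion in $\R^d$ by Bonforte, Dolbeault, Nazaret and Simonov \cite{BDNS}. Convergence of an individual toric K\"ahler-Ricci flow goes back to Zhu \cite{Zhu}; see also Berman and Berndtsson \cite{BB}.

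A flow of large width is collapsed for a long time, so we do not use Perelman's estimates. As in Wang-Zhu \cite{WangZhu}, we normalize a sublevel set of the potential by an affine map. In the toric case the main step is to write $x$, by Duhamel's formula, as a sum of solutions of the heat equation whose gradients form a geometric series. On a quasi-regular 3-sphere we show that the flow becomes rotationally symmetric, up to an exponentially small error, in half of the available time.

Section 2 fixes the notation. In Section 3 we deduce Theorems \ref{main} and \ref{toric} from two width estimates, which are proved in Section 4. Section 5 treats the flow near the soliton, and Section 6 contains the examples.

\section{Sasakian structures, potentials and the flow}

\subsection{Transverse potentials}
We refer to \cite{BG,FOW} for background. The dimension of $M$ is $2n+1$. All tensors are transverse and all functions are basic. The maximum principle, interior estimates in transverse charts, and integration by parts against $\mu_g$ apply as usual. The constants $c,C>0$ never depend on the initial metric. We work with a space $\cM$ of transverse metrics, with the $C^\infty$ topology, in the following two cases.

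{\it The invariant case.} Here $\cM$ is the space of metrics in Theorem \ref{toric}. This includes the irregular 3-spheres. Where the torus acts freely there are transverse holomorphic coordinates $x+i\theta$, $x\in\R^n$, and $G$ is the group of their translations. We have
$$g=\sum\phi_{ij}(dx_idx_j+d\theta_id\theta_j),\qquad\MA(\phi):=\det D^2\phi,$$
with $\phi(x)$ convex, and we set $\bar\phi=\phi$. The linear part of the potential $\phi$ is fixed by requiring that $\phi+\log\MA(\phi)$ be smooth on $M$. Two potentials differ by a smooth function on $M$. The map $D\phi$ is a diffeomorphism onto the interior of a fixed polytope
$$P=\{p:1+\lambda_\alpha\cdot p\ge0\text{ for all }\alpha\},$$
and $\phi-\rho$ is bounded, where $\rho(x)=\max_{p\in P}p\cdot x$. Near any point of $M$ there are transverse coordinates $Z_\alpha$, indexed by $n$ of the $\alpha$, such that $x=\sum\lambda_\alpha\log|Z_\alpha|^2$ and $\phi+\sum\log|Z_\alpha|^2$ is strictly plurisubharmonic and smooth in the $|Z_\alpha|^2$. Hence, with $\ell_\alpha=1+\lambda_\alpha\cdot D\phi$,
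\begin{equation}\label{smooth}
\ell_\alpha,\qquad x-\sum_\alpha\lambda_\alpha\log\ell_\alpha,\qquad
\frac{|\nabla\ell_\alpha|^2-\ell_\alpha}{\ell_\alpha^2}\qquad\text{are smooth on }M.
\end{equation}

{\it The quasi-regular case.} Here $M=S^3$, $a_1/a_2=n_1/n_2$ in lowest terms, and $\cM$ is the whole class of $\eta_a$. The leaf space is the Riemann sphere with coordinate $Z=e^{x+i\theta}=z_1^{n_2}/z_2^{n_1}$. The group $G$ consists of the M\"obius transformations which fix $0$ if $n_2>1$ and fix $\infty$ if $n_1>1$. They are induced by automorphisms of $\C^2$ commuting with the Reeb flow. The polytope is $P=[-b_-,b_+]$ with $b_-=2/n_2\le b_+=2/n_1$. A potential is an invariant potential plus a smooth basic function, and
$$g=\MA(\phi)(dx^2+d\theta^2),\qquad\MA(\phi):=\Delta_0\phi=\phi_{xx}+\phi_{\theta\theta}.$$
A bar denotes the average over $\theta$. The total area is $2\pi(b_-+b_+)$, and
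\begin{equation}\label{area}
\operatorname{Area}\{x\le c\}=2\pi(b_-+\bar\phi'(c)).
\end{equation}
If $h-\bar h$ and $\Delta_0h$ are bounded on the cylinder $\R\times S^1$, Fourier expansion gives
\begin{equation}\label{green}
h-\bar h=\Gamma*\Delta_0h,\qquad\Gamma(x,\theta)=\frac1{2\pi}\log|1-e^{-|x|+i\theta}|.
\end{equation}
The kernel $\Gamma$ is bounded above, decays exponentially, has bounded $L^1$ norm on each circle, and equals $\frac1{2\pi}\log|x+i\theta|+O(1)$ near the origin. In particular $\phi\le\bar\phi+C$.

In both cases $\cM$ contains a soliton $g_*$, unique up to $G$. We denote its potential by $\phi_*$. In the invariant case existence is proved in \cite{FOW} and uniqueness follows from \cite[Theorem 1.1]{BB}. For $S^3$ see \cite{H,Wu} and \cite[Theorem 1.2]{WZ}.

\subsection{The width}
Suppose that $(D\bar\phi)^{-1}(\frac12P)$ lies in a ball of radius $\Lambda$ about $x_0$. The supporting planes give $\bar\phi-\min\bar\phi\ge\frac12\rho(x-x_0)-C\Lambda$. Thus
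\begin{equation}\label{wbound}
w(g)\le C\big(1+\operatorname{diam}(D\bar\phi)^{-1}(\tfrac12P)\big).
\end{equation}

\begin{lemma}\label{ent}
$W(g)\le C(1+\Ent(g))$ for all $g\in\cM$.
\end{lemma}

\begin{proof}
The map $D\bar\phi$ pushes $\mu_g$ to the uniform measure on $P$, and its inverse is the gradient of a convex function. The supremum of such a gradient on $\frac12P$ is controlled by its $L^1$ norm on $P$. By \eqref{wbound}, for every $x_0$,
$$w(\sigma^*g)\le C+C\int|h|\,d\mu_g,\qquad h=x\circ\sigma^{-1}-x_0.$$
For suitable $x_0$, either $h=x$, or $h=\log|\cdot-p_1|-\log|\cdot-p_2|$ in terms of chordal distances on the Riemann sphere. In the latter case $\mu_*$ has a density in $L^q$ for some $q>1$. So $\int e^{c|h|}d\mu_*\le C$ uniformly in $\sigma$, and Jensen's inequality gives $c\int|h|\,d\mu_g\le\Ent(g)+C$.
\end{proof}

\subsection{The Sasaki-Ricci flow}
The flow exists for all time \cite{SWZ}, depends smoothly on $g_0$, and commutes with $G$. Let $f=-\phi-\log\MA(\phi)+\text{const}$ be the Ricci potential, normalized so that $\nu=e^f\mu_g$ has mass one. Let $H=\int f\,d\nu\ge0$ be the functional studied in \cite{HeH}. Differentiation gives
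\begin{equation}\label{f}
\Delta f=R-n,\qquad\partial_tf=\Delta f+f-H,\qquad\partial_t\nu=(f-H)\nu.
\end{equation}
Futaki's inequality (see \cite[Section 5]{FOW}) states that $\int\psi^2d\nu\le\int|\nabla\psi|^2d\nu$ whenever $\int\psi\,d\nu=0$, with equality only if $\nabla\psi$ is holomorphic. Hence
\begin{equation}\label{Hmono}
\frac{dH}{dt}=\int\big((f-H)^2-|\nabla f|^2\big)d\nu\le0,
\end{equation}
with equality only at solitons. These formulas need no symmetry.

Put $\tau=e^{-t}$ and $s=1-\tau$, and let a dot denote $\partial_s$. The metrics $\tau g(t)$, $0\le s<1$, solve the unnormalized Ricci flow, and we write $\Box=\partial_s-\Delta_{\tau g}$. If $\phi_0$ is a potential of $g_0$, the solution of
\begin{equation}\label{MA}
\dot\phi=\log\MA(\phi),\qquad\phi(0)=\phi_0,
\end{equation}
is such that $\phi(s)/\tau$ is a potential of $g(t)$. The scalar curvature of $\tau g$ is $-\ddot\phi$, and the maximum principle bounds it below by $-n/s$. Integrating, and using that the flow may be restarted at $s'$, we obtain the Aronson-B\'enilan inequalities: for $0\le s'<s<s''<1$,
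\begin{align}
\dot\phi(s)&\le\frac{\phi(s)-\phi(s')}{s-s'}+n,\label{AB1}\\
\dot\phi(s)&\ge\frac{\phi(s'')-\phi(s)}{s''-s}-\frac ns.\label{AB2}
\end{align}
We also need the standard smoothing estimate; compare \cite{SzT}.

\begin{lemma}\label{smoothing}
If $\operatorname{osc}(\phi_0-\phi_*)\le K$, then $g(1)$ lies in a compact subset of $\cM$ depending only on $K$.
\end{lemma}

\begin{proof}
Here the constants depend on $K$. After adding a constant, $\psi=\phi-\tau\phi_*$ is bounded by the maximum principle. By \eqref{AB1} and \eqref{AB2}, $\dot\psi$ is bounded for $\frac14\le s\le\frac34$, so the volume forms of $\tau g$ and $g_*$ are comparable there. We have
$$\Box\log\operatorname{tr}_{g_*}(\tau g)\le C\operatorname{tr}_{\tau g}g_*,\qquad
\Box\psi=\dot\psi-n+c_n\tau\operatorname{tr}_{\tau g}g_*,$$
with $c_n>0$; the first is the Aubin-Yau inequality. The maximum principle for $(s-\frac14)\log\operatorname{tr}_{g_*}(\tau g)-C'\psi$ shows that $g$ and $g_*$ are uniformly equivalent for $\frac12\le s\le\frac34$. The Evans-Krylov and Schauder estimates bound all derivatives at $s=1-e^{-1}$.
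\end{proof}

\section{Convergence of the Sasaki-Ricci flow}

The proof rests on the following estimates, which we postpone to Section 4.

\begin{proposition}\label{key}
{\rm(U)} There is a compact set $\cK_0\subset\cM$ such that, for each $g_0\in\cM$, we have $g(t)\in G\cK_0$ for some $t\in[1,2\log W(g_0)+C]$.

{\rm(L)} If $\cK\subset\cM$ is compact, $t\ge4$ and $g(t)\in G\cK$, then $t\ge2\log W(g_0)-C(\cK)$.
\end{proposition}

The next lemma is proved in Section 5.

\begin{lemma}\label{stable}
There are $\gamma>0$ and an open neighbourhood $\mathcal U$ of $g_*$ in $\cM$ such that $d_k(g(t))\le C_ke^{-\gamma t}$ for $g_0\in\mathcal U$ and $t\ge1$. On $S^3$ one can take $\gamma>1$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{main} and \ref{toric} and Corollary \ref{cor}]
By Lemma \ref{ent}, $W$ is bounded on $\cK_0$. By (U), a flow starting in $\cK_0$ therefore returns to $G\cK_0$ after a time in $[1,C]$. The union $\cK$ of the trajectories of length $C$ starting in $\cK_0$ is compact. So there is $T_0\ge4$ such that every flow satisfies
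\begin{equation}\label{absorb}
g(t)\in G\cK\qquad\text{for }t\ge2\log W_0+T_0.
\end{equation}

Write $W_t=W(g(t))$. Apply \eqref{absorb} to the flow from $g(t)$, and (L) to the flow from $g_0$. This gives $t+2\log W_t+T_0\ge2\log W_0-C$. Next apply \eqref{absorb} to the flow from $g_0$ at the time $t'=\max(t,2\log W_0)+T_0$, and (L) to the flow from $g(t)$. This gives $t'-t\ge2\log W_t-C$. Since $W_t\ge1$, (i) follows.

Consider the flow from a point of $\cK$. By \eqref{Hmono}, $dH/dt\to0$ along a sequence $t_j\to\infty$. The right side of \eqref{Hmono} is continuous and $G$-invariant. By \eqref{absorb}, a subsequence of $g(t_j)$ converges modulo $G$ to a soliton. Hence the flow enters the open set $G\mathcal U$. As $\cK$ is compact, it does so within a uniformly bounded time. Lemma \ref{stable} now gives (ii).

The upper bound in (iii) follows from (ii). If $d_k(g(t))\le\e$, then $W_t\le C(\e)$ by Lemma \ref{ent}, and (i) gives the lower bound. The corollary follows from (iii) and Lemma \ref{ent}.
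\end{proof}

\section{Width estimates}

We now prove Proposition \ref{key}, first in the invariant case and then in the quasi-regular case. In this section $\phi$ solves \eqref{MA}, the symbols $\nabla$ and $\Delta$ refer to $\tau g$, and $w=w(g_0)$.

\subsection{Barriers}
Normalize $\min\bar\phi_0=0$. By John's lemma, after a translation of $x$, there is a linear change $x=Ay$ such that
$$\{|y|\le1\}\subset\{\bar\phi_0\le1\}\subset\{|y|\le n\}.$$
Then $\bar\phi_0\ge c|y|-C$. Since $\bar\phi_0$ is uniformly Lipschitz in $x$, we have $\|A^{-1}\|\le C$ and $cw\le\|A\|\le Cw$. The function
$$\Phi=\phi+2s\log|\det A|$$
solves $\dot\Phi=\log\MA_y(\Phi)$, where $\MA_y=(\det A)^2\MA$. It also satisfies \eqref{AB1} and \eqref{AB2}. With $\kappa_0=2\sqrt n$, the function
$$C-(1+2s)\sum_i\log\cos(\kappa_0y_i)+ns\log(3\kappa_0^2)$$
is a supersolution on the cube $|y_i|<\pi/(2\kappa_0)$ and is infinite on its boundary. Therefore
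\begin{equation}\label{upper}
\Phi\le C\qquad\text{for }|y|\le c,\ 0\le s<1.
\end{equation}

Put $\chi_\kappa(y)=\sum_i\log\cosh(\kappa y_i)$. We take $\kappa>0$ so small that $2\chi_\kappa\le\frac12\rho(x)$, which is possible uniformly because $\|A^{-1}\|\le C$.

\begin{lemma}\label{barrier}
Let $0\le s'<s''\le1$, and let $l$ be an affine function whose $x$-gradient lies in $(1-s'')P$. If $\Phi(s')\ge l+2(s''-s')\chi_\kappa$, then for $s'\le s\le s''$, $s<1$,
$$\Phi(s)\ge l+2(s''-s)\chi_\kappa+n\int_{s'}^s\log\big(2\kappa^2(s''-\sigma)\big)\,d\sigma.$$
\end{lemma}

\begin{proof}
For $s<s''$ the right side is an exact solution. Since $\Phi-\tau\rho$ is bounded on compact time intervals, the left side minus the right side is at least $\frac12(s''-s)\rho-O(1)$, which tends to infinity with $|x|$. So the maximum principle applies.
\end{proof}

\begin{corollary}\label{bounds}
Suppose that for some $s_0\le0.95$
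\begin{equation}\label{hyp}
\Phi(s_0)\ge c|y|-C.
\end{equation}
Then there are uniform constants $\kappa>0$ and $c_0\in(0,0.04]$ such that
\begin{align}
\Phi&\ge2\tau\chi_\kappa-C&&\text{for }s\ge s_0,\label{lower}\\
|\Phi-\tau\rho|&\le C,\qquad\dot\Phi\le C&&\text{for }\tau\le c_0/w.\label{late}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{lower} take $s'=s_0$, $s''=1$ and $l=-C$ in Lemma \ref{barrier}. If $\tau\le c_0/w$ with $c_0$ small, then $\tau\rho\le\frac c2|y|$. So we may also take $s''=1-\tau$ and $l=p\cdot x-C$ for any $p\in\tau P$. This gives $\Phi\ge\tau\rho-C$. Conversely, $\Phi\le\bar\Phi+C\le\tau\rho+C$ by \eqref{upper}. In particular $\Phi(s)-\Phi(s_0)\le C$, and \eqref{AB1} bounds $\dot\Phi$.
\end{proof}

\subsection{The invariant case}
Here \eqref{hyp} holds with $s_0=0$, and $\Delta=\phi^{ij}\partial_i\partial_j$. For a constant vector $e$, differentiation of \eqref{MA} and the Cauchy-Schwarz inequality give
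\begin{equation}\label{heat}
\Box x=0,\qquad\Box\dot\phi=0,\qquad\Box\phi_e=0,\qquad\Box\log\phi_{ee}\le0,\qquad|\nabla\phi_e|^2=\phi_{ee}.
\end{equation}
If $\Box\psi=0$, the Bochner formula gives
\begin{equation}\label{bern}
\Box\big((s-s')|\nabla\psi|^2+\tfrac12\psi^2\big)\le0\qquad\text{for }s\ge s'.
\end{equation}
From now on let
$$\ell_\alpha=\tau+\lambda_\alpha\cdot D\phi,\qquad L=1+\sum_\alpha|\log(\ell_\alpha/\tau)|,\qquad\tau_j=2^{-j},\quad s_j=1-\tau_j.$$
Then $0\le\ell_\alpha\le C\tau$ and $\Box\ell_\alpha=-1$, and \eqref{smooth} remains valid.

\begin{lemma}\label{ell}
{\rm(a)} $|\nabla\ell_\alpha|^2\le\ell_\alpha+\ell_\alpha^2$ for $s\ge\frac12$.

{\rm(b)} Let $j\ge1$, and let $\psi$ be a smooth solution of $\Box\psi=0$ on $M\times[s_j,1)$ with $\psi\le L$ at $s=s_j$. Then $\psi\le C$ for $s\ge s_{j+1}$, with $C$ independent of $j$.
\end{lemma}

\begin{proof}
(a) Write $\ell=\ell_\alpha$ and $N=|\nabla\ell|^2$. Let $\Theta=\ell+\ell^2/\sigma$ with $\sigma=2s+\delta$. By \eqref{smooth}, $N/\Theta$ is continuous on $M$, equals $1$ where $\ell=0$, and is at most $1$ at $s=0$ if $\delta>0$ is small. A computation gives
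$$\Box\log\Theta=(N-\Theta)\big(\ell^{-2}+(\ell+\sigma)^{-2}\big).$$
By \eqref{heat}, $\Box\log(N/\Theta)<0$ wherever $N>\Theta$. Hence $N\le\Theta$.

(b) Let $\e=(s-s_j)^2/\tau_j$. By (a),
$$\Box\log(\ell+\e)\le\frac{\dot\e}{\ell+\e}-\frac{\e}{(\ell+\e)^2}+1\le\frac{\dot\e^2}{4\e}+1\le\frac2{\tau_j}.$$
So $\psi+\sum_\alpha\log((\ell_\alpha+\e)/\tau_j)$, which is at most $C$ at $s_j$, is at most $C'$ at $s_{j+1}$. At that time $\e=\tau_j/4$, so $\psi\le C''$. This bound persists.
\end{proof}

\begin{lemma}\label{F}
For a suitable uniform constant $C_1$, the function $F=\Phi+\tau\dot\Phi+ns+C_1$ is a smooth solution of $\Box F=0$ on $M$, and
\begin{align}
1\le F\le C(1+\Phi_+),\qquad|\nabla F|&\le CF&&\text{for }s\ge\tfrac12,\label{F1}\\
|y|&\le C(F+L)&&\text{at }s=\tfrac12.\label{F2}
\end{align}
\end{lemma}

\begin{proof}
The function $F$ differs from $-\tau f$ by a function of time, and $\Box F=0$ because $\Box\Phi=\dot\Phi-n$. Let $s\ge\frac14$. Letting $s''\to1$ in \eqref{AB2} and using \eqref{lower}, we get $F\ge1$ for a suitable $C_1$. The upper bound is \eqref{AB1} with $s'=0$.

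For the gradient we argue as Li and Yau \cite{LY}. Put $v=\log F$ and $Q=|\nabla v|^2$. Since $\Delta F=\dot F=\tau\ddot\Phi+n\le C$, we have $\Delta v\le C-Q$. Thus
$$\Box Q=2\langle\nabla v,\nabla Q\rangle-2|\nabla^2v|^2\le2\langle\nabla v,\nabla Q\rangle-\tfrac1n(Q-C)_+^2$$
for $s\ge\frac14$, and so $Q\le C$ for $s\ge\frac12$.

Now fix a point $y_0$ at $s=\frac12$. Let $l_0$ be the tangent plane of $\Phi$ there, and let $\delta=\frac12\min_\alpha\ell_\alpha(y_0)\le\frac14$. The $x$-gradient of $l_0$ lies in $(\frac12-2\delta)P$. We have $\Phi\ge l_0$, and $\Phi\ge\chi_\kappa-C\ge2\chi_{\kappa/2}-C$ by \eqref{lower}. Hence
$$\Phi(\tfrac12)\ge(1-\delta)l_0-C\delta+2\delta\chi_{\kappa/2}.$$
Lemma \ref{barrier} with $s''=\frac12+\delta$ yields
$$\Phi(y_0,\tfrac12+\delta)\ge(1-\delta)\Phi(y_0,\tfrac12)+n\delta\log\delta-C\delta.$$
By \eqref{AB2}, $\dot\Phi\ge-\Phi-CL$ at $(y_0,\frac12)$. So $F\ge\frac12\Phi-CL$ there, and \eqref{lower} gives \eqref{F2}.
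\end{proof}

\begin{proof}[Proof of {\rm(U)} in the invariant case]
By \eqref{smooth} the functions
$$z=x-\sum_\alpha\lambda_\alpha\log\frac{\ell_\alpha}\tau,\qquad
E_\alpha=-\Box\log\frac{\ell_\alpha}\tau=\frac{\ell_\alpha-|\nabla\ell_\alpha|^2}{\ell_\alpha^2}-\frac1\tau$$
extend smoothly to $M$, and $\Box z=\sum\lambda_\alpha E_\alpha$. Let $z^0$ solve $\Box z^0=0$ with $z^0=z$ at $s_1=\frac12$. For $j\ge1$ let $v_{\alpha j}$ vanish at $s_j$, solve $\Box v_{\alpha j}=E_\alpha$ on $[s_j,s_{j+1}]$, and solve $\Box v_{\alpha j}=0$ afterwards. Then
\begin{equation}\label{duhamel}
z=z^0+\sum_{j=1}^{J-1}\sum_\alpha\lambda_\alpha v_{\alpha j}\qquad\text{at }s=s_J.
\end{equation}

By Lemma \ref{ell}(a), $E_\alpha\ge-2/\tau$, so $v_{\alpha j}\ge-C$. On $[s_j,s_{j+1}]$ the function $v_{\alpha j}+\log(\ell_\alpha/\tau)$ solves the heat equation where $\ell_\alpha>0$, tends to $-\infty$ as $\ell_\alpha\to0$, and is initially at most $C$. So it stays at most $C$. Together with Lemma \ref{ell}(b) and \eqref{bern}, this gives successively
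$$|v_{\alpha j}|\le CL\ \text{ at }s_{j+1},\qquad|v_{\alpha j}|\le C\ \text{ for }s\ge s_{j+2},\qquad
|\nabla v_{\alpha j}|\le C\tau_j^{-1/2}\ \text{ for }s\ge s_{j+3}.$$

By \eqref{F2}, $|z^0|\le Cw(F+L)$ at $s_1$. Lemma \ref{ell}(b), applied to $\pm z_i^0/(Cw)-F$, gives $|z^0|\le C'wF$ at $s_2$. By \eqref{F1}, $e^{Cs}F^2$ is a supersolution of the heat equation. Comparing it with \eqref{bern}, we find $|\nabla z^0|\le CwF$ for $s\ge s_3$.

Let $s=s_J$, where $J\ge3$ and $\tau=\tau_J\le w^{-2}$. We separate the terms $j=J-1,J-2$ in \eqref{duhamel} and sum the geometric series over the others. This gives
\begin{equation}\label{lip}
|x-\tilde x|\le CL\qquad\text{for a function $\tilde x$ with}\qquad|\nabla\tilde x|\le C\tau^{-1/2}F.
\end{equation}
Let $x_*$ be the minimum point of $\phi(s)$, and let $\Omega=(D\phi)^{-1}(\frac\tau2P)$. Suppose that $x\in\Omega$ and $|x-x_*|\le1/\tau$. By \eqref{upper} and $|D\phi|\le C\tau$, we have $\Phi\le C$, and hence $F\le C$, on the segment from $x_*$ to $x$. At both ends $L\le C$. By the Cauchy-Schwarz inequality, the length of the segment in the metric $\tau g$ is at most
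$$\big((x-x_*)\cdot D\phi(x)\big)^{1/2}\le C(\tau|x-x_*|)^{1/2}.$$
So \eqref{lip} gives $|x-x_*|\le C+C|x-x_*|^{1/2}$, that is, $|x-x_*|\le C_2$.

Take the least admissible $J$ with $1/\tau_J>C_2$. It corresponds to a time $t\le2\log w+C$. Since $\Omega$ is connected, it lies in the ball of radius $C_2$ about $x_*$. Thus $w(g(t))\le C$ by \eqref{wbound}. Restart the flow at this time. By \eqref{late}, after a further bounded time and a translation, its potential differs from $\phi_*$ by a function of bounded oscillation. Lemma \ref{smoothing} completes the proof.
\end{proof}

\begin{proof}[Proof of {\rm(L)} in the invariant case]
Here derivatives of $\Phi$ are taken in $y$. Convexity and \eqref{upper} give $y\cdot D\Phi\ge\Phi+c|D\Phi|-C$. By \eqref{lower} and \eqref{heat}, for a suitable $C_3$ the function $V=y\cdot D\Phi+2ns+C_3$ satisfies
$$\Box V=0,\qquad V\ge1+c|D\Phi|+2\tau\chi_\kappa\qquad\text{on }\R^n\times[0,1).$$
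Let $|e|=1$ and $h=\Phi_e$. Define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''(h)=(1+h^2)^{-1}$, so that $0\le\Psi(h)\le2|h|$. By \eqref{heat}, $\Box\Phi_{ee}^{1/3}\le0$. Therefore
$$\Box\big(s\Phi_{ee}^{1/3}+\Psi(h)\big)\le\Phi_{ee}^{1/3}-\frac{\Phi_{ee}}{1+h^2}\le(1+h^2)^{1/2}\le CV.$$
On compact time intervals $s\Phi_{ee}^{1/3}+\Psi(h)$ is bounded, while $V\to\infty$ as $|y|\to\infty$. The maximum principle gives $s\Phi_{ee}^{1/3}+\Psi(h)\le C'e^sV$.

At the minimum point of $\Phi(s)$ we have $V\le C$, so $D^2\Phi\le C$ there when $s\ge\frac12$. In the coordinates $x$, the Hessian of the potential $\phi/\tau$ at its minimum point thus has an eigenvalue at most $Ce^tw^{-2}$. On $G\cK$ these eigenvalues have a positive lower bound. Since $W(g_0)=w$, (L) follows.
\end{proof}

\subsection{The quasi-regular case}
We first choose the coordinate so that the area does not concentrate inside the cylinder.

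\begin{lemma}\label{gauge}
There is $\e_0\in(0,\frac12)$ such that every $G$-orbit contains a metric $g_0$ for which each flat disc of radius $\e_0$ in the cylinder has area at most $3.6\pi$. Such a metric satisfies $W(g_0)\le Cw(g_0)$.
\end{lemma}

\begin{proof}
Call a set {\it heavy} if its area is at least $3.6\pi$.

{\bf Case I, $n_1\ge2$.} The total area is at most $4\pi(\frac12+\frac13)<3.6\pi$, and $W=w$.

{\bf Case II, $n_1=1<n_2$.} The total area is at most $6\pi$, so any two heavy sets meet. The group $G$ is the affine group of $Y=1/Z$. Move the centre of a smallest heavy closed Euclidean disc to $Y=0$. Then every heavy disc with centre $Y_0$ has radius at least $|Y_0|/2$, as required.

{\bf Case III, $n_1=n_2=1$.} A heavy set has at least $45$ percent of the area. By Hersch's lemma \cite{Hersch} we may identify the leaf space conformally with the unit sphere so that the area has its centre of mass at the origin. Consider the closed heavy caps of radius at most $\pi/12$. Let $p_1$ be the centre of a smallest one, and $p_2$ the centre of a smallest one whose interior is disjoint from the first. If either cap does not exist, complete the pair antipodally. The distance from $p_1$ to $p_2$ is at least $\pi/2$. Otherwise $90$ percent of the area would lie in a cap of radius $\pi/3$, contradicting the centre of mass condition. Three heavy caps cannot have disjoint interiors. So a heavy cap of radius $r\le\pi/12$ meets one of the chosen caps of no larger radius, and its centre is within $2r$ of $\{p_1,p_2\}$. Move $p_1,p_2$ to $0,\infty$. Then $|dZ/Z|$ is uniformly comparable to the round length element divided by the distance to $\{p_1,p_2\}$, and the first claim follows.

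It remains to bound $W$ in Cases II and III. Suppose that $w(\sigma^*g_0)=2m+1$ with $m$ large. On the middle half of its sublevel interval, the averaged potential of $\sigma^*g_0$ has slope at most $2/m$ in absolute value. By \eqref{area} there is a M\"obius coordinate $Z'$ for which the discs $D_-=\{|Z'|\le1\}$ and $D_+=\{|Z'|\ge e^m\}$ have $g_0$-area at least $2\pi(b_\mp-2/m)$, respectively. In particular $D_+$ is heavy. If $\{|Z'|>e^{m-K}\}$ contained neither of the points $Z=0,\infty$, then $\log Z$ would vary by $O(e^{-K})$ on $D_+$. This is impossible for a large uniform $K$. In Case III the same applies to $\{|Z'|<e^K\}$, and in Case II this disc contains $Z=0$ anyway.

After replacing $Z$ by $1/Z$ in Case III if necessary, we have
$$Z=e^{\zeta_0}\frac{Z'-q_1}{1-Z'/q_2},\qquad|q_1|<e^K,\quad|q_2|>e^{m-K}.$$
Hence $|x-\operatorname{Re}\zeta_0-\log|Z'||\le1$ for $K+1\le\log|Z'|\le m-K-1$. The circles $\{x=c\}$ therefore separate $D_-$ from $D_+$ for $c$ in an interval of length $m-2K-4\ge m/2$. By \eqref{area}, $|\bar\phi_0'|\le2/m$ on this interval. The set $\{|\bar\phi_0'|\le2/m\}$ is an interval containing the minimum point, so $w(g_0)\ge m/2$.
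\end{proof}

From now on $g_0$ is as in Lemma \ref{gauge}, and $u=\Delta_0\phi=e^{\dot\phi}$. The next lemma adapts the smoothing argument of \cite{GZ} to a long cylinder.

\begin{lemma}\label{qr}
The estimate \eqref{hyp} holds with $s_0=0.95$.
\end{lemma}

\begin{proof}
Write $\zeta=x+i\theta$. Let $B$ be a disc of radius $\e_0$. On the concentric disc of half the radius, \eqref{green} gives
$$\bar\phi_0-\phi_0\le C+\frac1{2\pi}\int_B\log\frac1{|\zeta-\zeta'|}\,u(\zeta',0)\,dx'd\theta'.$$
We apply Jensen's inequality as Brezis and Merle do \cite{BM}. Since $1.1\cdot3.6\pi/(2\pi)<2$, the integral of $e^{1.1(\bar\phi_0-\phi_0)}$ over each strip of unit length is at most $C$. So $N=e^{(\bar\phi_0-\phi_0)/s_0}$ is uniformly bounded in $L^{1.04}$ on such strips. Also $\bar N\ge1$.

Choose $\beta=c/w\le1$ with $\bar\phi_0\ge2\beta|x|-C$. Using \eqref{green}, define $h\in C^2$ by
$$\Delta_0h=\delta\beta^2e^{-\beta|x|}N,\qquad\bar h(0)=\bar h'(0)=0.$$
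Then $|h-\bar h|\le C$ by H\"older's inequality, $|\bar h'|\le C\delta\beta$, and $\bar h\ge\delta(\beta|x|-1)$. Fix $\delta\in(0,1)$ so small that $|\bar h'|\le\min(\beta,\frac12(1-s_0)b_-)$. Then $\phi(s_0)-h$ attains its minimum on the cylinder. At that point $u\ge\Delta_0h$, so \eqref{AB1} gives
\begin{align*}
\phi(s_0)&\ge\phi_0+s_0(\log\Delta_0h-1)\\
&\ge\bar\phi_0-\beta|x|+2s_0\log\beta-C\ \ge\ h+2s_0\log\beta-C.
\end{align*}
Consequently $\Phi(s_0)\ge h-C\ge c|y|-C$ everywhere.
\end{proof}

\begin{proof}[Proof of {\rm(L)} in the quasi-regular case]
If $t\ge4$, then $s\ge0.96$. On the interval $I=\{\bar\phi\le\min\bar\phi+\tau\}$ we have $\Phi\le\bar\Phi+C\le C$ by \eqref{upper}. By \eqref{AB1} with $s'=s_0$ and Lemma \ref{qr}, $\bar\phi''=\bar u\le Cw^{-2}$ on $I$. Hence
$$W(g(t))\ge|I|\ge cw\tau^{1/2}\ge cW(g_0)e^{-t/2}.$$
By Lemma \ref{ent}, $W$ is bounded on $G\cK$. This proves (L).
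\end{proof}

\begin{proof}[Proof of {\rm(U)} in the quasi-regular case]
By \eqref{late}, $u\le Cw^{-2}$ on the whole cylinder when $\tau\le c_0/w$. Put $\tau'=c_0/(2w)$.

{\it Step 1: at $\tau=\tau'$ we have $|\phi-\bar\phi|\le Ce^{-cw}$.} The function $v=\phi-\bar\phi$ and its derivatives decay exponentially at both ends. Since $\bar v=0$, the flat $L^2$ norms satisfy $\|v\|\le\|Dv\|\le\|\Delta_0v\|=\|u-\bar u\|$. For $\tau\le c_0/w$ the last norm is bounded, and
$$\frac d{ds}\|Dv\|^2=-2\int(\log u-\log\bar u)(u-\bar u)\le-\frac{2\|u-\bar u\|^2}{\sup u}\le-cw^2\|Dv\|^2.$$
Integrating over a time interval of length $\tau'$, we get $\|v\|\le Ce^{-cw}$. By \eqref{green}, $v$ and $Dv$ are uniformly bounded. So $\sup|v|\le C\|v\|^{1/2}$, and the claim follows.

{\it Step 2: the invariant metric $\bar g$ with potential $\bar\phi/\tau'$ at $\tau=\tau'$ has $w(\bar g)\le C\sqrt w$.} By \eqref{late} and convexity, $\pm\bar\phi'(\pm Cw)\ge\frac34b_-\tau'$ for a suitable $C$. The two intervals on which $\pm\bar\phi'/(b_-\tau')\in[\frac12,\frac34]$ therefore lie in $[-Cw,Cw]$. By the mean value theorem they contain points $x_\pm$ with $\bar u(x_\pm)\ge cw^{-2}$.

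Let $q=\log(w^2u)\le C$. We have $\Delta_0q=\dot u\le u/s$ and $\int\Delta_0q=-2\pi(b_-+b_+)$, so $\int|\Delta_0q|\le C$. By \eqref{green}, $\int|q-\bar q|\,d\theta\le C$ on every circle. On the circles $x=x_\pm$ we have $|q|\le C$ on a set of measure at least $c$. Hence $\bar q(x_\pm)\ge-C$. Since $\bar q''\le Cw^{-2}$ and $x_+-x_-\le Cw$, it follows that $\bar q\ge-C$ on $[x_-,x_+]$. By Jensen's inequality, $\bar u\ge cw^{-2}$ there. Thus $(\bar\phi/\tau')''\ge c/w$ wherever $|(\bar\phi/\tau')'|\le b_-/2$, which proves the claim.

{\it Step 3.} Let $\tilde\phi$ solve $\partial_s\tilde\phi=\log\MA(\tilde\phi)$ with $\tilde\phi=\bar\phi$ at $\tau=\tau'$. By Step 1 and the maximum principle on $S^3$, $|\phi-\tilde\phi|\le Ce^{-cw}$ for $\tau\le\tau'$. By Step 2 and the invariant case, the flow from $\bar g$ reaches a translate of a fixed compact set within time $\log w+C$. This happens at some $\tau\ge c\tau'/w\ge cw^{-2}$, where
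$$|\phi/\tau-\tilde\phi/\tau|\le Cw^2e^{-cw}\le C.$$
After a translation, $\phi/\tau-\phi_*$ therefore has bounded oscillation at a time $t\le2\log w+C$. Lemma \ref{smoothing} gives (U).
\end{proof}

\section{Stability of the Sasaki-Ricci solitons}

\begin{proof}[Proof of Lemma \ref{stable}]
Here $\nabla$, $\Delta$, $f$, $\nu$ and $R$ refer to $g_*$, and $X=\nabla f$. After pulling back by the flow of $X$, which lies in $G$, the equation for $\psi=\phi-\phi_*$ modulo constants is
$$\partial_t\psi=\log\frac{\MA(\phi_*+\psi)}{\MA(\phi_*)}+X\psi+\psi.$$
Its linearization $\mathcal A=\Delta+X+1$ is self-adjoint in $L^2(\nu)$ and has discrete spectrum. Let $\mathcal T$ be the finite-dimensional space of potentials tangent to the orbit $Gg_*$, including the constants. It is $\mathcal A$-invariant, because the flow preserves the orbit. Let $\mathcal N$ be its orthogonal complement in the basic $C^{4,1/2}$ functions, which in the invariant case are taken to be invariant. Functions with holomorphic gradient belong to $\mathcal T$. So by Futaki's inequality the largest eigenvalue $-\gamma_0$ of $\mathcal A$ on $\mathcal N$ is negative.

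The time-one map is smooth from a neighbourhood of $0$ into every $C^k$. By the implicit function theorem we can follow it by an element of $G$ near the identity so as to land in $\mathcal N$. This gives a $C^1$ map from a neighbourhood of $0$ in $\mathcal N$ to $\mathcal N$. It fixes $0$, and its differential there is the compact operator $e^{\mathcal A}|_{\mathcal N}$, of spectral radius $e^{-\gamma_0}$. For any $\gamma\in(0,\gamma_0)$, its $j$-th iterate is therefore $O(e^{-\gamma j})$ on a smaller neighbourhood. Modulo $G$, these iterates are the metrics $g(j)$. Parabolic regularity on the intervals $[j+1,j+2]$ gives the stated estimate.

It remains to show that $\gamma_0>1$ on $S^3$. Let $J$ be the transverse complex structure. The Killing field $Y=JX$ commutes with $\mathcal A$ and preserves $\mathcal N$. Choose $0\ne\psi\in\mathcal N\otimes\C$ with $\mathcal A\psi=-\gamma_0\psi$ and $Y\psi=im\psi$, $m\in\R$. Let $B$ be the $(2,0)$ or the $(0,2)$ part of $\nabla^2\psi$. Neither part vanishes. Otherwise $\psi$ or $\bar\psi$ would be the potential of a holomorphic field, and its real and imaginary parts would lie in $\mathcal T$, since on $S^3$ all transverse holomorphic fields are tangent to $G$.

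The soliton equation is $\nabla^2f=\frac12(R-1)g_*$. It implies that $Re^f$ is constant, so $R>0$. Commuting derivatives gives
$$(\Delta+\nabla_X-R)B=-\gamma_0B.$$
Let $e_1$, $e_2=Je_1$ be orthonormal. Integrating $|\nabla_1B\pm i\nabla_2B|^2\ge0$ by parts, we obtain
$$\int|\nabla B|^2d\nu\ge\Big|\int\big\langle(\operatorname{Rm}(e_1,e_2)+\nabla_Y)B,B\big\rangle\,d\nu\Big|.$$
With $J$ acting as a derivation, $\operatorname{Rm}(e_1,e_2)=-\frac12RJ$ and $\nabla_Y=\mathcal L_Y+\frac12(R-1)J$. Their sum $\mathcal L_Y-\frac12J$ acts on the two choices of $B$ as $i(m+1)$ and $i(m-1)$. For one of them, then, $\int|\nabla B|^2d\nu\ge\int|B|^2d\nu$. Hence $\gamma_0\ge1+\min R>1$.
\end{proof}

\section{Examples on the standard spheres}

\begin{proof}[Proof of Theorem \ref{example}]
The leaf space is $\C P^n$. Let $Q(z)=\sum z_i^2$, $q=|Q|^2/|z|^4$ and $\beta=e^{-\Lambda}$. Let $g_\Lambda$ have the potential $\phi_*+\frac{n+1}2\log(q+\beta)$. Its K\"ahler form is
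$$\frac\beta{q+\beta}\,\omega_*+c_n\frac{\beta}{(q+\beta)^2}\,i\langle\nabla Q\wedge\nabla Q\rangle,$$
where $\omega_*$ is the K\"ahler form of $g_*$, $c_n>0$, and $Q$ is viewed as a section of $\mathcal O(2)$. So $g_\Lambda\le Ce^\Lambda g_*$.

For $n=1$ a unitary change makes $Q=2z_1z_2$, and the potential becomes $\log(1+\beta\cosh^2x)$ up to a constant. Thus $W(g_\Lambda)\ge c\Lambda$. Theorem \ref{main} and Corollary \ref{cor} give the claim.

Let $n\ge2$. The quadric is smooth, so $q+|\nabla Q|^2\ge c$ and $\mu_*\{q\le r\}$ is comparable to $r$ for $0<r\le1$. Up to bounded factors, therefore,
$$\nu_0\asymp\beta^{\frac{n-1}2}(q+\beta)^{-\frac{n+1}2}\mu_*,\qquad\mu_{g_\Lambda}\ge c\beta^n(q+\beta)^{-n-1}\mu_*.$$
It follows that $f(0)\le C+\frac{n+1}2\log(1+q/\beta)\le C\Lambda$, and that
$$H(0)\le C+C\int_0^\infty\frac{\log(2+r)}{(1+r)^{(n+1)/2}}\,dr\le C.$$

Let $\delta\in(0,1)$. By \eqref{f} and the maximum principle, $f\le C\Lambda$ for $t\le\delta$. For $t\ge\delta$ we use an argument of Perelman (see \cite{ST}). We have $R\ge-C/\delta$ and $H\le C$, so $\partial_tf\ge f-C_\delta$. If $f>C_\delta$ somewhere, then $f$ grows exponentially on an open set. By \eqref{f} the mass of $\nu$ then becomes unbounded, which is absurd. So $f\le C_\delta$ for $t\ge\delta$, and \eqref{f} gives
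$$\nu_t\le e^K\nu_0,\qquad K=C\delta\Lambda+C_\delta t.$$

Suppose that $d_0(g(t))\le\frac14$. Then, for some $\sigma\in SL(n+1,\C)$, the potential of $g(t)$ relative to $\sigma^*g_*$ has bounded Laplacian, and hence bounded oscillation. Thus $\nu_t\ge c\,\sigma^*\mu_*=c(|z|/|\sigma z|)^{2n+2}\mu_*$. Comparing the two bounds for $\nu_t$, we find
$$|Q(z)|^{n+1}\le Ce^K\beta^{\frac{n-1}2}|\sigma z|^{2n+2}\qquad\text{for all }z.$$
The quadratic form $Q\circ\sigma^{-1}$ has determinant one, so its maximum modulus on the unit sphere is at least $c$. Therefore $K\ge\frac{n-1}2\Lambda-C$. Fixing a small $\delta$, we conclude that $t\ge c\Lambda-C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Andrews, B.; Bryan, P., Curvature bounds by isoperimetric comparison for normalized Ricci flow on the two-sphere. Calc. Var. Partial Differential Equations 39 (2010), 419--428.

\bibitem{Belgun} Belgun, F. A., Normal CR structures on compact 3-manifolds. Math. Z. 238 (2001), 441--460.

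\bibitem{BB} Berman, R. J.; Berndtsson, B., Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties. Ann. Fac. Sci. Toulouse Math. 22 (2013), 649--711.

\bibitem{BDNS} Bonforte, M.; Dolbeault, J.; Nazaret, B.; Simonov, N., Stability in Gagliardo-Nirenberg-Sobolev inequalities: flows, regularity and the entropy method. arXiv:2007.03674.

\bibitem{BG} Boyer, C. P.; Galicki, K., Sasakian geometry. Oxford Univ. Press, 2008.

\bibitem{BM} Brezis, H.; Merle, F., Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CCHLW} Chang, D.-C.; Chang, S.-C.; Han, Y.; Lin, C.; Wu, C.-T., Gradient shrinking Sasaki-Ricci solitons on Sasakian manifolds of dimension up to seven. arXiv:2210.12702.

\bibitem{Chow} Chow, B., The Ricci flow on the 2-sphere. J. Differential Geom. 33 (1991), 325--334.

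\bibitem{CW} Chow, B.; Wu, L.-F., The Ricci flow on compact 2-orbifolds with curvature negative somewhere. Comm. Pure Appl. Math. 44 (1991), 275--286.

\bibitem{FOW} Futaki, A.; Ono, H.; Wang, G., Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki-Einstein manifolds. J. Differential Geom. 83 (2009), 585--635.

\bibitem{GZ} Guedj, V.; Zeriahi, A., Regularizing properties of the twisted K\"ahler-Ricci flow. J. Reine Angew. Math. 729 (2017), 275--304.

\bibitem{H} Hamilton, R. S., The Ricci flow on surfaces. Contemp. Math. 71 (1988), 237--262.

\bibitem{He} He, W., The Sasaki-Ricci flow and compact Sasakian manifolds of positive transverse holomorphic bisectional curvature. arXiv:1103.5807.

\bibitem{HeH} He, W., K\"ahler-Ricci soliton and $H$-functional. Asian J. Math. 20 (2016), 645--663.

\bibitem{Hersch} Hersch, J., Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes. C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

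\bibitem{LY} Li, P.; Yau, S.-T., On the parabolic kernel of the Schr\"odinger operator. Acta Math. 156 (1986), 153--201.

\bibitem{ST} Sesum, N.; Tian, G., Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman). J. Inst. Math. Jussieu 7 (2008), 575--587.

\bibitem{SWZ} Smoczyk, K.; Wang, G.; Zhang, Y., The Sasaki-Ricci flow. Internat. J. Math. 21 (2010), 951--969.

\bibitem{SzT} Sz\'ekelyhidi, G.; Tosatti, V., Regularity of weak solutions of a complex Monge-Amp\`ere equation. Anal. PDE 4 (2011), 369--378.

\bibitem{TY} Topping, P. M.; Yin, H., Sharp decay estimates for the logarithmic fast diffusion equation and the Ricci flow on surfaces. arXiv:1512.04980.

\bibitem{WZ} Wang, G.; Zhang, Y., The Sasaki-Ricci flow on Sasakian 3-spheres. arXiv:1303.2491.

\bibitem{WangZhu} Wang, X.-J.; Zhu, X., K\"ahler-Ricci solitons on toric manifolds with positive first Chern class. Adv. Math. 188 (2004), 87--103.

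\bibitem{Wu} Wu, L.-F., The Ricci flow on 2-orbifolds with positive curvature. J. Differential Geom. 33 (1991), 575--596.

\bibitem{Zhu} Zhu, X., K\"ahler-Ricci flow on a toric manifold with positive first Chern class. arXiv:math/0703486.

\end{thebibliography}
\end{document}
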